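\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dir}{\operatorname{dir}}
\newcommand{\bpr}{\noindent \textbf{Proof}: }
\newcommand{\eprsk}{~$\blacksquare$\medskip}

\title{Maximal Haagerup subalgebras in $L(\Z^{n+1}\rtimes_{\rho_n} GL_2(\Z))$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $G$ be a non-amenable subgroup of $GL_2(\Z)$, acting on the lattice $\Z^{n+1}$ of integral binary forms of degree $n\geq 1$, and let $\Gamma=\Z^{n+1}\rtimes G$. We carry Valette's classification of the maximal Haagerup subgroups $H$ of $\Gamma$ over to von Neumann algebras. For $H$ finitely generated, we prove that $L(H)$ is a maximal Haagerup subalgebra of $L(\Gamma)$ if and only if $H$ is not virtually abelian. We also prove that $L(G)$ is always maximal Haagerup in $L(\Gamma)$, which Jiang had shown for $n=1$ and $G=SL_2(\Z)$. Finite generation cannot be dropped: for all $n$ and $G$, there is a continuum of non-amenable maximal Haagerup subgroups $H$ such that $L(H)$ is not maximal Haagerup. This answers a question of Skalski.
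\end{abstract}

\section{Introduction}

A countable group $\Gamma$ has the Haagerup property exactly when its von Neumann algebra $L(\Gamma)$ does \cite{Choda}. Hence, if $L(H)$ is maximal among the Haagerup subalgebras of $L(\Gamma)$, then $H$ is maximal among the Haagerup subgroups of $\Gamma$. The converse is harder, because intermediate subalgebras need not come from subgroups. Both kinds of maximality were first investigated by Y. Jiang and A. Skalski \cite{JiSk}.

We examine this converse in a family of groups whose maximal Haagerup subgroups are known. Throughout, $n\geq 1$ is an integer, $G$ is a non-amenable subgroup of $GL_2(\Z)$, and $\rho_n$ is the representation of $GL_2(\Z)$ by linear substitutions on the space $P_n(\R)$ of binary forms of degree $n$. We write $V=P_n(\Z)\simeq\Z^{n+1}$ for the integral forms, we set
$$\Gamma=V\rtimes_{\rho_n}G,$$
and we let $q:\Gamma\rightarrow G$ be the quotient map. The following result is due to A. Valette; the case of $\Z^2\rtimes SL_2(\Z)$ is Theorem 2.12 in \cite{JiSk}.

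\begin{Thm}[Theorem 1.3 in \cite{Val}]\label{Valette}
The maximal Haagerup subgroups of $\Gamma$ are:
\begin{enumerate}
\item the groups $V\rtimes C$, where $C$ is a maximal amenable subgroup of $G$;
\item the graphs $\{(b(k),k):k\in K\}$, where $K\subset G$ is non-amenable and $b:K\rightarrow V$ is a 1-cocycle with no extension to a larger subgroup of $G$.
\end{enumerate}
\end{Thm}

\begin{Rem}\label{known}
To our knowledge, $L(H)$ has been shown to be maximal Haagerup for only the following groups $H$ in this list, always with $G=SL_2(\Z)$.
\begin{itemize}
\item $H=V\rtimes C$, with $n$ odd and $C$ containing a hyperbolic matrix. This is Theorem 3.1 of \cite{JiSk} for $n=1$, and Theorem 1.5 of Jolissaint--Valette \cite{JoVa} in general.
\item $H=SL_2(\Z)$ with $n=1$. This is the main theorem of Jiang \cite{Jiang}, whose proof computes with the unipotent stabilizers of vectors in $\Z^2$.
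\end{itemize}
Remark 1.2 of \cite{Val} records a question of Skalski: is there a maximal Haagerup subgroup $H$ of some group, such that $L(H)$ is not maximal Haagerup?
\end{Rem}

Our main result strengthens Theorem \ref{Valette} for all $n$ and all $G$.

\begin{Thm}\label{main}
Let $H$ be a maximal Haagerup subgroup of $\Gamma$, and set $K=q(H)$.
\begin{enumerate}
\item Suppose that $H$ is amenable. Then $L(H)$ is maximal Haagerup in $L(\Gamma)$ if and only if $K$ is infinite.
\item Suppose that $H$ is non-amenable. If $H$ is finitely generated, or if $K\cap gKg^{-1}$ is non-amenable for every $g\in G$, then $L(H)$ is maximal Haagerup in $L(\Gamma)$.
\end{enumerate}
In particular $L(G)$ is maximal Haagerup in $L(\Gamma)$; and for $H$ finitely generated, $L(H)$ is maximal Haagerup if and only if $H$ is not virtually abelian.
\end{Thm}

Behind the second half of Theorem \ref{Valette} lies the fact that a non-amenable subgroup of $\Gamma$ is Haagerup precisely when it meets $V$ trivially. We extend this fact to subalgebras. Let $u_\gamma$ ($\gamma\in\Gamma$) be the canonical unitaries of $L(\Gamma)$, and let $E_N$ be the trace-preserving conditional expectation onto a von Neumann subalgebra $N$. Say that $N$ is {\it orthogonal} to $L(V)$ if $E_N(u_v)=0$ for every non-zero $v\in V$.

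\begin{Thm}\label{criterion}
Let $N$ be a von Neumann subalgebra of $L(\Gamma)$ which contains $L(H)$ for some non-amenable subgroup $H\subset\Gamma$. Then $N$ is Haagerup if and only if $N$ is orthogonal to $L(V)$.
\end{Thm}

The proof uses the classification of invariant measures on tori \cite{BFLM,BQ}. It needs no unipotent elements, and so applies to arbitrary $G$.

The first part of Theorem \ref{main} already answers Skalski's question, with $H=\Z^2\rtimes C_6$ inside $\Z^2\rtimes SL_2(\Z)$. That example is degenerate, as $L(H)$ is of type I, and one might expect the virtually abelian groups to be the only exceptions. This is false for every $n$ and $G$. Put $\varepsilon=-\mathrm{Id}$ and $Z=\ker(\rho_n|_G)$. Thus $Z=\{1,\varepsilon\}$ if $n$ is even and $\varepsilon\in G$, and $Z$ is trivial otherwise.

\begin{Thm}\label{counter}
The group $\Gamma$ contains $2^{\aleph_0}$ pairwise non-conjugate maximal Haagerup subgroups $H\times Z$, with $H$ free of infinite rank, such that $L(H\times Z)$ is not maximal Haagerup. More precisely, there is a unitary of order $2$ in $L(\Gamma)$ which generates, together with $L(H\times Z)$, a copy of $L((H\ast C_2)\times Z)$.
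\end{Thm}

When $Z$ is trivial, for instance for $\Z^2\rtimes SL_2(\Z)$, all the algebras in Theorem \ref{counter} are II$_1$ factors. There is also a continuum of infinitely generated $H$ for which $L(H)$ {\it is} maximal Haagerup (Corollary \ref{many}). We do not have a necessary and sufficient group-theoretic condition separating the two behaviours among infinitely generated subgroups.

Section 2 collects the results we quote, together with two lemmas on the tree of $GL_2(\Z)$. Theorem \ref{criterion} is proved in section 3. The amenable and non-amenable cases of Theorem \ref{main} occupy sections 4 and 5, and section 6 contains the construction for Theorem \ref{counter}.

\section{Generalities}

\subsection{Haagerup property}

A von Neumann algebra $N$ with separable predual and a faithful normal tracial state $\tau$ is {\it Haagerup} if there is a sequence of normal, unital, completely positive, $\tau$-preserving maps $\Phi_i:N\rightarrow N$ which are compact on $L^2(N)$ and satisfy $\|\Phi_i(x)-x\|_2\rightarrow 0$ for all $x\in N$. This property does not depend on $\tau$. It holds for amenable algebras, and it passes to subalgebras, to corners, and to amplifications of II$_1$ factors; see \cite{Jol}.

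For groups, we use that virtually free groups are Haagerup, and that a group is Haagerup if it has a normal Haagerup subgroup with amenable quotient \cite{CCJJV}. Every Haagerup subgroup lies in a maximal one (Lemma 2.1 in \cite{Val}). So Theorem \ref{Valette} gives:
\begin{equation}\label{groupcrit}
\mbox{a non-amenable subgroup $H\subset\Gamma$ is Haagerup}\iff H\cap V=\{0\}.
\end{equation}

We need a special case of Popa's intertwining theorem.

\begin{Thm}[Theorem 2.1 and Corollary 2.3 in \cite{Popa}]\label{intertw}
Let $N,Q$ be von Neumann subalgebras of a tracial von Neumann algebra, and let $\mathcal U$ be a group of unitaries generating $Q$. If $\inf_{u\in\mathcal U}\|E_N(u)\|_2>0$, then there are non-zero projections $e\in Q$, $f\in N$ and a normal unital $*$-homomorphism $eQe\rightarrow fNf$.
\end{Thm}

\subsection{About $\rho_n$}

We abbreviate $\rho_n(g)v$ to $gv$. Let $X=\widehat V$ be the dual torus, with Haar probability measure $\mu$ and action $(gx)(v)=x(g^{-1}v)$. Then $L(V)=L^\infty(X)$ and $L(\Gamma)=L^\infty(X)\rtimes G$. The action of $G/Z$ on $X$ is essentially free, since proper closed subgroups of $X$ are null.

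\begin{Prop}[Proposition 3.1 in \cite{Val}, after Burger \cite{Burger}]\label{irred}
If $K\subset GL_2(\Z)$ is non-amenable, then $K$ acts irreducibly on $P_n(\R)$, and $V\rtimes K$ is not Haagerup.
\end{Prop}

This applies to all finite index subgroups of $K$. Hence $K$ acts strongly irreducibly, every non-zero $v\in V$ has an infinite $K$-orbit, and $K$ acts ergodically on $X$.

\begin{Thm}[Bourgain--Furman--Lindenstrauss--Mozes \cite{BFLM}, Benoist--Quint \cite{BQ}]\label{measures}
Let $\Delta\subset SL_d(\Z)$, $d\geq 2$, be a finitely generated subgroup acting strongly irreducibly on $\R^d$ and containing a proximal element. Then Haar measure is the only non-atomic $\Delta$-invariant probability measure on $\R^d/\Z^d$.
\end{Thm}

This applies to the action on $X$ of any finitely generated non-amenable $K\subset SL_2(\Z)$. Indeed $K$ contains a hyperbolic matrix, and the image of that matrix under $\rho_n$ has eigenvalues of pairwise distinct moduli.

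\subsection{About the tree of $GL_2(\Z)$}

Set $F=\{g\in G:g\equiv \mathrm{Id} \bmod 4\}$. This is a non-abelian free normal subgroup of finite index in $G$, and $\varepsilon\notin F$. Images in $PGL_2(\Z)$ are denoted by a bar.

Let $T$ be the 3-regular tree dual to the Farey tessellation. Fix a vertex $o$ and put $|g|=d(o,go)$. We use the following standard facts about the action of $GL_2(\Z)$ on $T$.
\begin{itemize}
\item Vertex stabilizers are finite, and $\varepsilon$ acts trivially. An element $w$ of infinite order translates along an axis, from an end $w^-$ to an end $w^+$, and fixes no other end. Elements of finite order other than $1,\varepsilon$ fix no end.
\item Let $J$ be a non-amenable subgroup. The set $\Lambda(J)\subset\partial T$ of accumulation points of $Jo$ is a Cantor set, which does not change on passing to a finite index subgroup. The pairs $(w^-,w^+)$ with $w\in J$ are dense in $\Lambda(J)^2$. So, if $T_J$ is the subtree formed by the lines with both ends in $\Lambda(J)$, every segment of $T_J$ lies on the axis of an element of $J$.
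\item If $J$ is moreover finitely generated, it has finitely many orbits of vertices in $T_J$. If it is also free, then $|\cdot|$ is bounded below on $J$ by a positive multiple of the word length.
\end{itemize}

The next two lemmas are variants of familiar facts on quasiconvex subgroups and ping-pong. We prove them in the form needed later.

\begin{Lem}\label{segment}
Let $K\subset J$ be subgroups of $G$, with $K$ finitely generated and non-amenable.
\begin{enumerate}
\item $K$ has finite index in $\widehat K=\{g\in G:gT_K=T_K\}$.
\item If $[J:K]=\infty$, some segment of $T_J$ is contained in no translate $gT_K$, $g\in G$. In particular $\Lambda(J)\neq\Lambda(K)$.
\end{enumerate}
\end{Lem}

\bpr For a vertex $p$, the set $\{g\in G:g^{-1}p\in T_K\}$ is a finite union of cosets $gK$. This proves (1), and shows that each vertex lies in only finitely many translates of $T_K$.

For (2), choose a segment $I\subset T_J$ of positive length which lies in as few translates as possible, and suppose that $I\subset gT_K$. By minimality, every segment of $T_J$ containing $I$ lies in $gT_K$. Take $w\in J$ whose axis contains $I$. Any finite subtree of $T_J$ is moved beyond $I$, hence into $gT_K$, by a high power of $w$. So every ball of $T_J$ lies in a translate of $T_K$. As only finitely many translates contain a given vertex, $T_J\subset fT_K$ for some $f\in G$.

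Now $T_K\subset T_J\subset fT_K$, so $T_K\subset fT_K\subset f^2T_K\subset\cdots$. The same finiteness forces $T_K=fT_K$. Thus $T_J=T_K$ and $J\subset\widehat K$, which contradicts (1).
\eprsk

\begin{Lem}\label{pingpong}
Let $J\subset G$ be a non-amenable subgroup, and let $\Sigma=\Sigma^{-1}$ be a subset of $G\setminus\{1,\varepsilon\}$. Assume that some point of $\Lambda(J)$ is not an accumulation point of $\Sigma o$. Then there is $y\in J\cap F$ such that
$$|f_0y^{e_1}f_1\cdots y^{e_m}f_m|\geq m+\sum_{i=0}^m|f_i|$$
for all $e_i=\pm1$ and $f_i\in\Sigma\cup\{1\}$, provided $f_i\neq 1$ whenever $0<i<m$ and $e_{i+1}=-e_i$.

In particular, if $J_0$ is a subgroup contained in $\Sigma\cup\{1,\varepsilon\}$, then $\overline{J_0}$ and $\overline y$ generate a free product $\overline{J_0}\ast\Z$.
\end{Lem}

\bpr The points of $\Lambda(J)$ at which $\Sigma o$ does not accumulate form a non-empty open subset of $\Lambda(J)$, which is uncountable. In it, choose two ends $\zeta_1,\zeta_{-1}$ lying in different $G$-orbits and fixed by no element of $G\setminus\{1,\varepsilon\}$. Write $\zeta(t)$ for the vertex at distance $t$ from $o$ on the ray $[o,\zeta)$. There is $D_0$ such that $[o,fo]\cap[o,\zeta_{\pm1})$ has length at most $D_0$ for all $f\in\Sigma$.

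{\it Claim:} There is an integer $D\geq D_0$ with the following property. If $f\in\Sigma\cup\{1\}$ and $\zeta,\zeta'\in\{\zeta_1,\zeta_{-1}\}$, with $f\neq1$ or $\zeta\neq\zeta'$, then the vertices
$$\zeta(D+1),\quad\zeta(D),\quad f\cdot\zeta'(D),\quad f\cdot\zeta'(D+1)$$
lie in this order on a geodesic.

Indeed, if $|f|>2D_0$, then any $D\geq D_0$ works, because the rays $[o,\zeta)$ and $f[o,\zeta')$ leave $[o,fo]$ within distance $D_0$ of their origins. Only finitely many $f$ remain. For each of them the ends $\zeta$ and $f\zeta'$ are distinct, so all large $D$ work. This proves the Claim.

Take $w\in J$ with $w^\pm$ close to $\zeta_{\pm1}$, and let $y\in F$ be a high power of $w$. We may arrange that $|y|>4D$ and $\zeta_e(D+1)\in[o,y^eo]$ for $e=\pm1$. Given a product $g$ as in the statement, with $m\geq1$, let $I_i$ be the segment $f_0y^{e_1}\cdots f_{i-1}[o,y^{e_i}o]$ shortened by $D$ at both ends. Go from $o$ to $go$ by running through $I_1,\dots,I_m$ and filling the $m+1$ gaps with geodesics. This path does not backtrack: use the Claim between $I_i$ and $I_{i+1}$, and the definition of $D_0$ at the first and last gaps. Hence
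$$|g|\geq m(|y|-2D)+\sum_{i=0}^m|f_i|-2Dm\geq m+\sum_{i=0}^m|f_i|,$$
as required.
\eprsk

\section{Haagerup subalgebras}

For a von Neumann subalgebra $N\subset L(\Gamma)$, define
$$\varphi_N(\gamma)=\|E_N(u_\gamma)\|_2^2=\tau(E_N(u_\gamma)u_\gamma^*).$$
This function is a known tool in the study of invariant subalgebras, where it is combined with classifications of characters (see e.g. \cite{DuJi}). We will combine it with Theorem \ref{measures}.

\begin{Lem}\label{phi}
\begin{enumerate}
\item The function $\varphi_N$ is positive definite. If $L(H)\subset N$, then $\varphi_N(h\gamma h')=\varphi_N(\gamma)$ for $h,h'\in H$.
\item If $N$ is orthogonal to $L(V)$, then $\sum_{v\in V}\varphi_N(v\gamma)\leq1$ for every $\gamma\in\Gamma$.
\end{enumerate}
\end{Lem}

\bpr
\begin{enumerate}
\item Let $e_N$ be the projection onto $L^2(N)$, and let $\mathrm{Tr}$ be the canonical trace of the basic construction. Then $\varphi_N(\gamma)=\mathrm{Tr}(e_Nu_\gamma e_Nu_\gamma^*)$, which is a diagonal coefficient of the conjugation representation on $L^2(\mathrm{Tr})$. The invariance holds because $E_N$ is $N$-bimodular.
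\item The subspaces $u_v^*L^2(N)$, $v\in V$, are pairwise orthogonal. The projection of $u_\gamma$ onto $u_v^*L^2(N)$ is $u_v^*E_N(u_{v\gamma})$. Now apply Bessel's inequality.
\eprsk
\end{enumerate}

\noindent{\bf Proof of Theorem \ref{criterion}:} Assume first that $N$ is orthogonal to $L(V)$. Choose positive definite functions $\psi_i\in c_0(G)$ with $\psi_i(1)=1$ and $\psi_i\rightarrow1$ pointwise. Let $m_i$ be the multiplier $u_\gamma\mapsto\psi_i(q(\gamma))u_\gamma$ of $L(\Gamma)$. The maps $\Phi_i=E_N\circ m_i|_N$ are normal, unital, completely positive and trace-preserving, and they converge pointwise to the identity in $\|\cdot\|_2$.

Let $e_g$ be the projection onto $\ell^2(q^{-1}(g))$. By Lemma \ref{phi}(2), the operator $e_Ne_g$ is Hilbert--Schmidt. The series $\sum_g\psi_i(g)e_g$ converges in norm, so the operator $e_N(\sum_g\psi_i(g)e_g)e_N$ induced by $\Phi_i$ is compact. Thus $N$ is Haagerup.

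Conversely, assume that $N$ is Haagerup. The group $q(H)\cap SL_2(\Z)$ contains a free group $K$ of rank 2. Lifting a basis of $K$ and shrinking $H$, we may assume that $q$ maps $H$ isomorphically onto $K$. By Lemma \ref{phi}(1) and Bochner's theorem, there is a $K$-invariant probability measure $\nu$ on $X$ with
$$\varphi_N(v)=\int_Xx(v)\,d\nu(x)\qquad(v\in V).$$
By Theorem \ref{measures} we have $\nu=(1-t)\mu+\nu_0$, where $\nu_0$ is atomic of mass $t$. We must show that $t=0$, so suppose that $t>0$.

An atom $x$ of $\nu$ has a finite orbit, so its stabilizer $K_x$ is non-amenable. The character $x$ is trivial on the subgroup generated by the vectors $kv-v$, with $k\in K_x$ and $v\in V$. That subgroup is non-zero and $K_x$-invariant, so it has finite index in $V$ by Proposition \ref{irred}. Hence every atom has finite order, and we can choose $m\geq1$ with $\nu_0(\{x:x^m=1\})\geq 2t/3$. For $v\in mV$ we then have $\varphi_N(v)\geq 2t/3-t/3$. By Lemma \ref{phi}(1),
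$$\varphi_N\geq t/3\quad\mbox{on the subgroup }\Gamma_0=(mV)H\simeq V\rtimes K.$$
Theorem \ref{intertw} now gives a normal unital $*$-homomorphism from a non-zero corner of $L(\Gamma_0)$ to a non-zero corner of $N$.

The group $V\rtimes K$ has infinite conjugacy classes, since $K$ does and since the non-zero $K$-orbits in $V$ are infinite. So $L(\Gamma_0)$ is a II$_1$ factor, and the homomorphism is injective. It follows that a corner of $L(\Gamma_0)$, hence $L(\Gamma_0)$ itself, is Haagerup. This contradicts Proposition \ref{irred}.
\eprsk

\section{Maximal Haagerup subalgebras: $H$ amenable}

In this section $C$ is a maximal amenable subgroup of $G$, and $H=V\rtimes C$. The group $C$ contains $Z$, and it is virtually cyclic because $G$ is virtually free.

\subsection{The case of finite $C$}

\begin{Prop}\label{finiteC}
If $C$ is finite, then $L(H)$ is properly contained in a type I subalgebra of $L(\Gamma)$. In particular it is not maximal Haagerup.
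\end{Prop}

\bpr Fix $g\in G\setminus C$, and let $\Omega$ be the image of $C\cup Cg$ in $G/Z$. By essential freeness, there is a set $Y\subset X$ of positive measure whose translates $\omega Y$, $\omega\in\Omega$, are pairwise disjoint. Let $\mathcal R$ be the equivalence relation whose classes are the sets $\Omega y$ for $y\in Y$, and the $C$-orbits outside $\Omega Y$.

Let $N$ consist of the elements $\sum_fu_f\phi_f$ of $L^\infty(X)\rtimes G$ such that each $\phi_f$ is supported in $\{x:(x,fx)\in\mathcal R\}$. This is a von Neumann algebra, containing both $L(H)$ and $u_g1_Y\notin L(H)$. Only the finitely many $f\in C\cup CgC\cup Cg^{-1}C$ occur in these sums. So $L^2(N)$ is a finitely generated right $L^\infty(X)$-module. Hence $N$ embeds in a corner of a matrix algebra over $L^\infty(X)$, and is of type I.
\eprsk

\subsection{The case of infinite $C$}

Assume that $C$ is infinite. Choose $c\in C$ generating an infinite cyclic normal subgroup of $C$. After squaring, we may assume that $c\in SL_2(\Z)$ has positive eigenvalues. Let $\mathbb P$ be the projective space of $P_n(\R)$, and let $\mathcal E_n\subset\mathbb P$ be the set of eigenlines of $\rho_n(c)$.

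\begin{Lem}\label{eigen}
The set $\mathcal E_n$ is finite and carries every $c$-invariant probability measure on $\mathbb P$. Moreover $g\mathcal E_n\cap\mathcal E_n=\emptyset$ for $g\in G\setminus C$.
\end{Lem}

\bpr The matrix $\rho_n(c)$ is either diagonalizable with distinct positive eigenvalues, or a single unipotent Jordan block. In both cases $\mathcal E_n$ is finite, and every forward orbit in $\mathbb P$ converges to a point of $\mathcal E_n$. So the first statement follows from Poincar\'e recurrence.

The set $\mathcal E_1$ consists either of one rational line or of two Galois conjugate irrational lines. So $g\mathcal E_1$ is either equal to $\mathcal E_1$ or disjoint from it. The stabilizer of $\mathcal E_1$ in $G$ is solvable and contains $C$, hence equals $C$. Finally, each line in $\mathcal E_n$ is spanned by a product of $n$ linear forms taken from the lines in $\mathcal E_1$. The second statement now follows from unique factorization of polynomials.
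\eprsk

The cases of the next proposition quoted in Remark \ref{known} were obtained in \cite{JiSk,JoVa} by combining Ioana's dichotomy for ergodic subrelations \cite{Ioana} with maximal amenability results of Boutonnet--Carderi \cite{BoCa}. We give a direct argument which needs no ergodicity. The idea of pushing spectral measures to projective space comes from \cite{Burger,Ioana}.

\begin{Prop}\label{infiniteC}
If $C$ is infinite, then $L(H)$ is maximal Haagerup in $L(\Gamma)$.
\end{Prop}

\bpr Let $N\supset L(H)$ be a Haagerup subalgebra, with maps $\Phi_i$ as in section 2.1. Fix $g\in G\setminus C$ and set $y=E_N(u_g)$. It suffices to prove that $y=0$, for then $E_N(u_\gamma)=0$ for all $\gamma\notin H$.

Let $(\mathcal H_i,\xi_i)$ be the pointed $N$-bimodule associated with $\Phi_i$, so that $\langle r\xi_is,\xi_i\rangle=\tau(\Phi_i(r)s)$ for $r,s\in N$. The formula $\pi_i(h)\xi=u_h\xi u_h^*$ defines a unitary representation of $H$, and $\|\pi_i(h)\xi_i-\xi_i\|\rightarrow0$ for each $h\in H$. Let $Q_i$ be the projection-valued measure on $X$ of $\pi_i|_V$, and set $\nu_i=\langle Q_i(\cdot)\xi_i,\xi_i\rangle$. Then $\nu_i$ converges weakly to the Dirac mass at $1\in X$, and $\|c_*\nu_i-\nu_i\|\rightarrow0$. The Fourier coefficients $\tau(\Phi_i(u_v)u_v^*)$ of $\nu_i$ vanish at infinity, because $\Phi_i$ is compact. So $\nu_i$ has no atoms.

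Write $X=\R^{n+1}/\Z^{n+1}$, with $\R^{n+1}=P_n(\R)^*$. The contragredient of $\rho_n$ is equivalent to $\rho_n\otimes\det^{-n}$, so the projective space of $P_n(\R)^*$ identifies equivariantly with $\mathbb P$. For $x\neq1$, let $\dir(x)\in\mathbb P$ be the line through the lift of $x$ to $[-\frac12,\frac12)^{n+1}$. For each $f\in G$, the identity $\dir(fx)=f\dir(x)$ holds on a punctured neighbourhood $O_f$ of $1$. Consequently every weak limit point of $\dir_*\nu_i$ is $c$-invariant, hence carried by $\mathcal E_n$.

By Lemma \ref{eigen}, there is an open set $U\supset\mathcal E_n$ with $gU\cap U=\emptyset$. The set $Y=O_g\cap\dir^{-1}(U)$ then satisfies
$$\nu_i(Y)\rightarrow1,\qquad gY\cap Y=\emptyset.$$
Since $L(V)\subset N$, we have $yu_v=u_{gv}y$ for $v\in V$. So the contraction $S_i:\xi\mapsto y\xi y^*$ of $\mathcal H_i$ satisfies $S_i\pi_i(v)=\pi_i(gv)S_i$, and therefore $S_iQ_i(Y)=Q_i(gY)S_i$. Putting $\eta_i=Q_i(Y)\xi_i$, we get $\langle S_i\eta_i,\eta_i\rangle=0$ and $\|\eta_i-\xi_i\|\rightarrow0$. Thus
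$$\|y\|_2^2=\lim_i\tau(\Phi_i(y)y^*)=\lim_i\langle S_i\xi_i,\xi_i\rangle=0,$$
which completes the proof.
\eprsk

\section{Maximal Haagerup subalgebras: $H$ non-amenable}

In this section $H$ is a non-amenable maximal Haagerup subgroup of $\Gamma$, and $K=q(H)$. For $k\in K$, we denote by $\tilde k$ the unique lift of $k$ to $H$.

\begin{Prop}\label{nonamen}
If $K\cap gKg^{-1}$ is non-amenable for every $g\in G$, then $L(H)$ is maximal Haagerup in $L(\Gamma)$.
\end{Prop}

\bpr Let $N\supset L(H)$ be a Haagerup subalgebra, and set $S=\{\gamma\in\Gamma:\varphi_N(\gamma)>0\}$. We have $HSH=S$, and the Fourier series of every element of $N$ is supported in $S$. So it is enough to show that $S\subset H$. By Theorem \ref{criterion}, the algebra $N$ is orthogonal to $L(V)$. Fix $\gamma\in S$ and put $g=q(\gamma)$.

{\it Claim 1:} The group $H\cap\gamma H\gamma^{-1}$ is non-amenable, and $q$ is injective on $S$.

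The group $K_g=K\cap gKg^{-1}$ acts on the coset $V\gamma$ by
$$k\ast\gamma'=\tilde k\,\gamma'\,(\widetilde{g^{-1}kg})^{-1}.$$
By Lemma \ref{phi}, the function $\varphi_N$ is invariant under this action and summable on $V\gamma$. Hence every point of $S\cap V\gamma$ has a finite orbit. If $k$ fixes $\gamma$, then $\tilde k\in H\cap\gamma H\gamma^{-1}$, so this intersection is non-amenable. If also $v\gamma\in S$, the identity $k\ast(v\gamma)=(kv)(k\ast\gamma)$ shows that $v$ has a finite $K_g$-orbit, so $v=0$. This proves Claim 1.

{\it Claim 2:} Put $\alpha=\varphi_N(\gamma)>0$. Either $E_N(u_\gamma)=\alpha u_\gamma$, or $E_N(u_\gamma)=(\alpha+\beta u_z)u_\gamma$ with $\beta\neq0$, $z\in H$ and $q(z)=\varepsilon$.

As in \cite{Jiang}, we use that $E_N(u_\gamma)u_\gamma^*$ commutes with $L(H\cap\gamma H\gamma^{-1})$. Every $z$ in its Fourier support therefore commutes with a finite index subgroup of $H\cap\gamma H\gamma^{-1}$. A non-scalar $2\times2$ matrix has abelian centralizer, so $q(z)\in\{1,\varepsilon\}$. By Claim 1, the support of $E_N(u_\gamma)$ is either $\{\gamma\}$, or $\{\gamma,z\gamma\}$ with $q(z)=\varepsilon$.

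In the second case, let $\beta$ be the coefficient at $z\gamma$, and take $h\in H$. The part of the Fourier series of $E_N(u_\gamma)^*u_hE_N(u_\gamma)\in N$ lying over $q(\gamma^{-1}h\gamma)$ is
$$\alpha^2u_{\gamma^{-1}h\gamma}+|\beta|^2u_{\gamma^{-1}z^{-1}hz\gamma}.$$
As $q$ is injective on $S$, we get $z^{-1}hz=h$. So $H$ is normal in $\langle H,z\rangle$ with cyclic quotient, and $z\in H$ by maximality. This proves Claim 2.

We now find a non-zero central projection $p$ of $L(H)$ which commutes with $u_\gamma$ and satisfies $pu_\gamma\in N$. In the first case of Claim 2, take $p=1$. In the second case, $z$ is central of order 2 in $H$, and $z\gamma z^{-1}=\gamma$ by Claim 1. Take $p=(1\pm u_z)/2$, with a sign such that $\alpha\pm\beta\neq0$; then $(\alpha\pm\beta)pu_\gamma=pE_N(u_\gamma)\in N$.

It follows that $pu_{\gamma'}\in N$ for every $\gamma'\in\langle H,\gamma\rangle$. The Fourier coefficient of $pu_{\gamma'}$ at $\gamma'$ is $\tau(p)>0$, so $\langle H,\gamma\rangle\subset S$. This group therefore meets $V$ trivially and is Haagerup. By maximality, $\gamma\in H$.
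\eprsk

The next result adds to Theorem \ref{Valette} at the level of groups.

\begin{Prop}\label{fg}
If $H$ is finitely generated, then $K$ has finite index in $G$.
\end{Prop}

\bpr Suppose not. By Lemma \ref{segment} we have $\Lambda(K)\neq\Lambda(G)$. So Lemma \ref{pingpong}, with $\Sigma=K\setminus\{1,\varepsilon\}$, gives $y\in F$ such that $\overline K$ and $\overline y$ generate $\overline K\ast\Z$.

Let $H_1=H\cap q^{-1}(\{1,\varepsilon\})$, a central subgroup of $H$ of order at most 2. We choose a lift $\gamma$ of $y$ commuting with $H_1$. If $H_1$ is trivial, any lift will do. Otherwise let $(v,\varepsilon)$ generate $H_1$. For $n$ even, $(v,\varepsilon)^2=1$ forces $v=0$, and again any lift will do. For $n$ odd, take $\gamma=(\frac12(v-yv),y)$, which lies in $\Gamma$ because $y\equiv\mathrm{Id}\bmod 2$.

The group $\langle H,\gamma\rangle/H_1$ is generated by $H/H_1\simeq\overline K$ and one further element. By the universal property of free products, its natural map onto $\overline K\ast\Z$ is an isomorphism. Hence $\langle H,\gamma\rangle\cap V\subset H_1\cap V=\{0\}$. Since $\gamma\notin H$, this contradicts the maximality of $H$.
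\eprsk

\noindent{\bf Proof of Theorem \ref{main}:} Part 1 follows from Theorem \ref{Valette} and Propositions \ref{finiteC} and \ref{infiniteC}. Part 2 follows from Propositions \ref{nonamen} and \ref{fg}, since $K\cap gKg^{-1}$ has finite index in $G$ whenever $K$ does. Part 2 applies to $H=G$. For the last assertion, note that $\rho_n$ has finite kernel, so that $V\rtimes C$ is virtually abelian exactly when $C$ is finite.
\eprsk

\begin{Cor}\label{many}
The group $\Gamma$ has $2^{\aleph_0}$ pairwise non-conjugate, infinitely generated subgroups $H$ such that $L(H)$ is maximal Haagerup in $L(\Gamma)$.
\end{Cor}

\bpr The group $F'=[F,F]$ is free of infinite rank, so it carries $2^{\aleph_0}$ cocycles with values in $V$. Enlarge the graph of each to a maximal Haagerup subgroup $H$. By (\ref{groupcrit}), different cocycles give different subgroups. As $F'$ is normal in $G$ and contained in $q(H)$, Proposition \ref{nonamen} applies to all of them. Finally, $\Gamma$ has only countably many finitely generated subgroups, and each subgroup has only countably many conjugates.
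\eprsk

\section{Non-amenable counterexamples}

We will build a free group $H$ one generator at a time, in the spirit of the ping-pong constructions of maximal subgroups by Margulis--Soifer \cite{MaSo}. Each step prevents one more element of $\Gamma$ from lying in a Haagerup overgroup of $H$. In the end, no element of $G$ of infinite order is free from $K=q(H)$. However, for one fixed $a\in G$, the {\it restriction} of $a$ to a large subset $B\subset X$ remains free from $K$, in the sense of free products of equivalence relations \cite{Gab}. This will suffice to enlarge $L(H)$.

\subsection{Undistorted systems}

We replace $X$ by an invariant conull Borel set on which $F$ acts freely, and we use the right action $x\cdot g=g^{-1}x$. Fix $k_1,k_2,k_3,a\in F$ which freely generate a free group of rank 4.

Let $k_1,k_2,k_3,\dots$ be a finite or infinite sequence in $F$ beginning with these three elements, and let $B\subset X$ be a Borel set. Consider a reduced word $s_1\cdots s_m$ in the formal letters $k_i^{\pm1},a^{\pm1}$. Let $f_j\in F$ be the value of its prefix of length $j$, with $f_0=1$. The word is {\it $B$-admissible} if there is $x\in X$ such that
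$$x\cdot f_{j-1}\in B\ \mbox{ whenever }s_j=a,\qquad x\cdot f_j\in B\ \mbox{ whenever }s_j=a^{-1}.$$
Subwords and inverses of $B$-admissible words are $B$-admissible.

A finite system $(k_1,\dots,k_r;B)$ is {\it undistorted} if there is $\lambda>0$ such that the value $f$ of any $B$-admissible word of length $m$ satisfies $|f|\geq\lambda m$. This property survives shrinking $B$. The system $(k_1,k_2,k_3;X)$ is undistorted, by section 2.3.

In the rest of this subsection, $(k_1,\dots,k_r;B)$ is undistorted with constant $\lambda$, and $K=\langle k_1,\dots,k_r\rangle$. Every reduced word in the $k_i$ is admissible, so the $k_i$ form a free basis of $K$.

\begin{Lem}\label{infindex}
If $\mu(B)>0$, then $K$ has infinite index in $G$.
\end{Lem}

\bpr Otherwise $a^{-1}k_1^{m_0}a\in K$ for some $m_0\geq1$. By Poincar\'e recurrence, there are $x\in B$ and a positive multiple $m$ of $m_0$ such that $x\cdot k_1^m\in B$. Starting from the point $x\cdot a$, we see that the word $a^{-1}k_1^ma$ is $B$-admissible. Append to it the reduced word in the $k_i$ which represents its inverse. The result is a non-empty $B$-admissible word with value 1, which is impossible.
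\eprsk

For $B'\subset B$, let $\Sigma(B')$ be the set of values of the non-empty $B'$-admissible words. It is a symmetric subset of $F\setminus\{1\}$ which contains $K\setminus\{1\}$.

\begin{Lem}\label{cut}
Let $J\subset G$ be a subgroup containing $K$ with infinite index, and let $\delta>0$. There is a Borel set $B'\subset B$, with $\mu(B\setminus B')<\delta$, such that some point of $\Lambda(J)$ is not an accumulation point of $\Sigma(B')o$.
\end{Lem}

\bpr Let $I\subset T_J$ be a segment given by Lemma \ref{segment}, and take $w\in J$ whose axis contains $I$. Passing to a power, we may assume that $w\in F$. Put
$$R=\max(|a|,|k_1|,\dots,|k_r|),\qquad R'=R+d(o,T_K).$$
Choose vertices $p,p'$ of the axis, on opposite sides of $I$ and at distance more than $R'$ from $I$. Set $p_j=w^jp$ and $p'_j=w^jp'$. No translate of $T_K$ comes within $R'$ of both $p_j$ and $p'_j$, since it would then contain $w^jI$. Finally, put
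$$\ell=\frac{d(p,p')+2R}{\lambda},\qquad\Omega=\{f\in F:d(fo,p)\leq(\ell+1)R\}.$$
The set $\Omega$ is finite.

{\it Claim:} Let $B'\subset B$, and consider a $B'$-admissible word with prefix values $f_0,\dots,f_m$ and starting point $x$. If $[o,f_mo]$ contains $p_j$ and $p'_j$, then $x\cdot w^j\Omega$ meets $B'$.

The segments $[f_{i-1}o,f_io]$ have length at most $R$ and cover $[o,f_mo]$. So there are indices $i,i'$ with $d(f_io,p_j)\leq R$ and $d(f_{i'}o,p'_j)\leq R$. Since the system is undistorted, $|i-i'|\leq\ell$. The subword between positions $i$ and $i'$ contains a letter $a^{\pm1}$; otherwise the translate $f_iT_K=f_{i'}T_K$ would come within $R'$ of both $p_j$ and $p'_j$. Hence $x\cdot f_t\in B'$ for some $t$ with $|t-i|\leq\ell$. Then $d(f_to,p_j)\leq(\ell+1)R$, which means that $f_t\in w^j\Omega$. This proves the Claim.

Apply Rokhlin's lemma to the aperiodic transformation $w$ of $X$. Let $Y$ be the union of the base of a tower of height $M$ and of the complement of that tower. For a suitable tower we have $\mu(Y\cdot\Omega)<\delta$. Any $M$ consecutive points of any $w$-orbit include a point of $Y$. Set
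$$B'=B\setminus(Y\cdot\Omega).$$
Choose $M$ consecutive integers $j$, so large that the corresponding vertices $p_j,p'_j$ all lie on the ray $[o,w^+)$. Suppose that $w^+$ is an accumulation point of $\Sigma(B')o$. Then some $B'$-admissible word has a value $f$ such that $[o,fo]$ contains all these vertices. Its starting point $x$ satisfies $x\cdot w^j\in Y$ for one of the chosen $j$. So $x\cdot w^j\Omega$ is disjoint from $B'$, contradicting the Claim.
\eprsk

\begin{Prop}\label{extend}
Let $J\subset G$ be a subgroup containing $K$ with infinite index, and let $\delta>0$. There are $y\in J\cap F$ and a Borel set $B'\subset B$, with $\mu(B\setminus B')<\delta$, such that:
\begin{enumerate}
\item the system $(k_1,\dots,k_r,y;B')$ is undistorted;
\item the image of $\widehat K$ in $PGL_2(\Z)$ and the infinite cyclic group $\langle\overline y\rangle$ generate their free product.
\end{enumerate}
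\end{Prop}

\bpr Take $B'$ from Lemma \ref{cut}, and set $\Sigma=\Sigma(B')\cup(\widehat K\setminus\{1,\varepsilon\})$. Since $[\widehat K:K]<\infty$ and $K\setminus\{1\}\subset\Sigma(B')$, the sets $\Sigma o$ and $\Sigma(B')o$ have the same accumulation points. So Lemma \ref{pingpong} provides $y\in J\cap F$, and (2) holds.

For (1), cut a $B'$-admissible word of the new system at its letters $y^{\pm1}$. The pieces are $B'$-admissible words of the old system, and a piece between $y^e$ and $y^{-e}$ is non-empty. The inequality of Lemma \ref{pingpong} shows that the new system is undistorted with constant $\min(1,\lambda)$.
\eprsk

\subsection{A free involution}

\begin{Lem}\label{involution}
Let $k_1,k_2,\dots$ be a sequence in $F$ as above, and let $B\subset X$ satisfy $\mu(B)\geq\frac12$. Assume that no non-empty $B$-admissible word has value $1$. Let $H\subset\Gamma$ be generated by one lift of each $k_i$. Then there is a unitary $u\in L(\Gamma)$ of order $2$ which generates, together with $L(H\times Z)$, a copy of $L((H\ast C_2)\times Z)$.
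\end{Lem}

\bpr The group $K=q(H)$ is free on the $k_i$, so $q$ is injective on $H$. Shrinking $B$, we may assume that $\mu(B)=\frac12$.

Consider the graph $\mathcal G$ whose vertices are the $K$-orbits in $X$, with one edge from $x\cdot K$ to $x\cdot aK$ for each $x\in B$. A closed walk of length $m\geq1$ without backtracking would give a point of $X$ fixed by a product
$$a^{e_1}\kappa_1\cdots a^{e_m}\kappa_m\qquad(e_i=\pm1,\ \kappa_i\in K),$$
where $\kappa_i\neq1$ whenever $i<m$ and $e_{i+1}=-e_i$. Spelled out in our letters, this would be a non-empty $B$-admissible word, and its value would be 1 because $F$ acts freely. So $\mathcal G$ is a forest.

The group $K$ acts ergodically, and $\mu(B\cdot a)=\mu(X\setminus B)$. So, after discarding an invariant null set, there is a measure-preserving Borel bijection $\theta:B\cdot a\rightarrow X\setminus B$ with $\theta(x)\in x\cdot K$. Define an involution $\sigma$ of $X$, exchanging $B$ and $X\setminus B$, by $\sigma(x)=\theta(x\cdot a)$ for $x\in B$. The oriented edges of $\mathcal G$ are now indexed by the points $x\in X$. The edge $x$ goes from the $K$-orbit of $x$ to that of $\sigma(x)$, and its reverse is the edge $\sigma(x)$.

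Consider a transformation
\begin{equation}\label{word}
\kappa_m\sigma\kappa_{m-1}\cdots\kappa_1\sigma\kappa_0,
\end{equation}
where $m\geq1$, $\kappa_i\in K$, and $\kappa_i\neq1$ for $0<i<m$. Applying it to a point traces a walk of length $m$ in $\mathcal G$. This walk does not backtrack, because the inner $\kappa_i$ have no fixed points. As $\mathcal G$ is a forest, the transformation (\ref{word}) has no fixed point.

Put $u=\sum_{f\in F}u_f1_{X_f}$, where $X_f=\{x:\sigma(x)=fx\}$. This is a unitary of order 2 which normalizes $L^\infty(X)$ and induces $\sigma$. For $h\in H$ the unitary $u_h$ induces $q(h)$, and for $z\in Z$ the unitary $u_z$ is central. We obtain a homomorphism from $(H\ast C_2)\times Z$ to the unitary group of $L(\Gamma)$. An element outside $H\times Z$ is sent to a unitary inducing a transformation of the form (\ref{word}). Such a unitary has expectation zero on $L^\infty(X)$, hence trace zero. So all non-trivial elements are sent to unitaries of trace zero, and the homomorphism extends to an embedding of $L((H\ast C_2)\times Z)$.
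\eprsk

\subsection{The construction}

\noindent{\bf Proof of Theorem \ref{counter}:} Enumerate $\Gamma=\{\gamma_1,\gamma_2,\dots\}$, and fix a non-zero $v_0\in V$. At each stage we have an undistorted system $(k_1,\dots,k_r;B)$ with $\mu(B)\geq\frac12$, and a group $H$ generated by one lift of each $k_j$. We write $K=q(H)$. We start with
$$(k_1,k_2,k_3;X),\qquad H=\langle(0,k_1),(0,k_2),(v_0,k_3)\rangle.$$
At stage $i\geq1$, put $g=q(\gamma_i)$. If $\overline g\in\overline K$, we do nothing. Otherwise we perform the following two steps. In each, Proposition \ref{extend} is used with $\delta=2^{-i-2}$, and the system is replaced by the enlarged one.
\begin{enumerate}
\item If $[\langle K,g\rangle:K]=\infty$, go directly to step 2. Otherwise $g\in\widehat K$. By Lemma \ref{infindex}, we may apply Proposition \ref{extend} with $J=G$; we adjoin $(0,y)$ to $H$. By part (2) of that proposition, no positive power of $\overline g\,\overline y$ lies in $\langle\overline K,\overline y\rangle$. So the new group $K$ satisfies $[\langle K,g\rangle:K]=\infty$.
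\item Apply Proposition \ref{extend} with $J=\langle K,g\rangle$. The resulting element $y$ has a lift $\tilde y\in\langle H,\gamma_i\rangle$. Choose $v\in\{v_0,2v_0\}$ and adjoin $v\tilde y$ to $H$. From then on, $\langle H,\gamma_i\rangle$ contains the non-zero vector $v$.
\end{enumerate}
The total measure removed from $X$ is at most $\sum_{i\geq1}2\cdot2^{-i-2}=\frac12$.

Now let $H$ denote the union of the groups constructed, let $K=q(H)$, and let $B$ be the intersection of the sets constructed. Then $\mu(B)\geq\frac12$. A non-empty $B$-admissible word is admissible at some finite stage, so its value is not 1. By Lemma \ref{involution}, the algebra $L(H\times Z)$ is properly contained in a copy of $L((H\ast C_2)\times Z)$. The latter is Haagerup, since $(H\ast C_2)\times Z$ is virtually free.

{\it Claim:} $H\times Z$ is a maximal Haagerup subgroup of $\Gamma$.

It is non-amenable, and it meets $V$ trivially because $q|_H$ is injective and $\varepsilon\notin K$. By (\ref{groupcrit}), we must show that $\gamma\in H\times Z$ whenever $\langle H,\gamma\rangle\cap V=\{0\}$. For such a $\gamma=\gamma_i$, nothing was done at stage $i$. So, after multiplying $\gamma$ by an element of $H$, we may assume that $q(\gamma)\in\{1,\varepsilon\}$. If $q(\gamma)=1$, then $\gamma=1$. If $\gamma=(v,\varepsilon)$, the commutators of $\gamma$ with elements of $H$ lie in $V$, hence are trivial. Commutation with $(0,k_1)$ and $(0,k_2)$ shows that $v$ is fixed by $\langle k_1,k_2\rangle$, so $v=0$. Commutation with $(v_0,k_3)$ then gives $\varepsilon v_0=v_0$. So $n$ is even and $\gamma\in Z$. This proves the Claim.

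At every finite stage, $K$ has infinite index in $G$ by Lemma \ref{infindex}. So step 2 is performed infinitely often, and $H$ is free of infinite rank. The two choices of $v$ in step 2 give different lifts of the same element $y$, hence different final groups $H\times Z$. We thus obtain $2^{\aleph_0}$ subgroups. As $\Gamma$ is countable, they fall into $2^{\aleph_0}$ conjugacy classes.
\eprsk

\end{document}
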